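# Generic Interpolation by Rule Splitting, Applied to Conditional Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a criterion for interpolation in conditional logics that is checked on the modal rules alone: the rules must absorb cut, and each rule must split again into cuts on shared literals. We verify the criterion for the logics of Burgess, Lewis and Stalnaker. This settles the interpolation problem for all their extensions by normality, reflexivity, weak or strong centring, uniformity and absoluteness. All these logics have Craig interpolation, and Lyndon interpolation in the language of comparative plausibility. Uniform interpolation fails exactly when uniformity is imposed without absoluteness. In all other cases we construct uniform Lyndon interpolants with $2^{O(n\log n)}$ subformulas. If the conditional is taken as primitive, Lyndon interpolation fails except in two degenerate logics.

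## 1. Introduction

Interpolation, which goes back to Craig [5], is the property that makes a logic modular: what one formula contributes to the proof of another can be said in their common vocabulary. Lyndon's version [17] also respects the polarity of variables. The uniform version [20] asks for one interpolant that serves for all consequences, and so allows variables to be forgotten. These properties are well charted for normal modal logics. Much less is known about the standard logics of counterfactuals and default reasoning. These are the twenty-six V-logics of Lewis [15], among them Stalnaker's $\mathsf{C2}$ [23], and the preferential logic of Burgess [3] with its corresponding extensions. We determine which of them have each property.

Our starting point is the *absorption of cut* introduced by Pattinson and Schröder [19]. In an absorbing rule set, a cut between conclusions of modal rules can be replaced by one rule application. We run this process backwards. By absorption, a local inconsistency between two vocabularies is witnessed by a single rule. We then *split* this rule into cuts on literals that both vocabularies can express. The two conditions need to be checked for only three rule schemas, one each for partial, ranked and linear orders. The remaining frame conditions are handled once, by generic constructions.

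We obtain Craig and Lyndon interpolation for the whole family, including Burgess's logic, $\mathsf{C2}$ and Lewis's $\mathsf{VCU}$. Uniform Lyndon interpolation holds unless the logic has uniformity without absoluteness, in which case even plain uniform interpolation fails. The Lyndon properties depend on taking comparative plausibility as the primitive connective, and we show that this choice is necessary.

**Related work.** The closest result is that of Lellmann and Pattinson [14]. They use cut-saturated rules to prove Craig interpolation for $\mathsf V$ and its extensions by normality, reflexivity and centring. Our rule for ranked orders is a strict-comparison variant of theirs. Akbar Tabatabai, Iemhoff and Jalali [2] prove uniform Lyndon interpolation for weaker conditional logics, such as $\mathsf{CK}$ and $\mathsf{CKID}$, and uniform interpolation for $\mathsf{CKCEM}$. Calculi for preferential logics appear in [9, 21], and their complexity is studied in [6]. Gabbay and Schlechta [7] consider a different question, namely interpolation within a nonmonotonic consequence relation. We know of no earlier interpolation theorem for Burgess's logic, for $\mathsf{C2}$ or for the logics with uniformity. Nor do we know of a uniform interpolation theorem for a member of the family other than $\mathsf{S5}$ and classical logic.

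Several ingredients are adapted from elsewhere. Conditions on rank-1 rules that yield Craig interpolation occur in [18], and one-step criteria for uniform interpolation in [22]; neither framework covers centring or uniformity. Our rule for partial orders is a form of the classical test for preferential entailment [1, 13], and the connective $\prec$ is a version of relative likelihood [10]. Layered model constructions come from [8, 24], and their signed form from [12]. The stabilisation argument for uniformity is a form of type elimination, as used for interpolation in [4]. Our counterexample to uniform interpolation follows a pattern known from description logic [16].

## 2. Preliminaries and Notation

An *order* is a finite strict partial order, possibly empty. It is *ranked* if there is a map $\operatorname{rk}$ to $\mathbb N$ such that $x<y$ iff $\operatorname{rk}x<\operatorname{rk}y$. We consider three *kinds* $\kappa$ of orders: arbitrary ($\mathsf P$), ranked ($\mathsf V$) and linear ($\mathsf S$). For subsets $a,b$ of an order, we write $a\prec b$ if every point of $b$ has a strictly smaller point in $a$. This relation is *monotone*: it is preserved when $a$ grows or $b$ shrinks.

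Formulas are given by
$$\varphi,\psi::=\bot\mid p\mid\neg\varphi\mid\varphi\wedge\psi\mid\varphi\prec\psi ,$$
with the usual Boolean abbreviations. The *size* of a formula is the number of its distinct subformulas. Its *depth* is the nesting depth of $\prec$.

A *frame* is a finite nonempty set $W$ together with, for each $w\in W$, an order $(W_w,<_w)$ on a subset of $W$. The members of $W_w$ are *accessible* from $w$. A *model* is a frame with a valuation. We put $w\models\varphi\prec\psi$ if the extensions of $\varphi$ and $\psi$ in $W_w$ stand in the relation $\prec$.

The formula $\Box\varphi=\bot\prec\neg\varphi$ says that $\varphi$ holds throughout $W_w$. The conditional $\varphi\Rightarrow\psi$ says that $\psi$ holds at all minimal $\varphi$-worlds of $W_w$. The connectives $\Rightarrow$ and $\prec$ are interdefinable:
$$\varphi\Rightarrow\psi\;\equiv\;(\varphi\wedge\psi)\prec(\varphi\wedge\neg\psi),\qquad \varphi\prec\psi\;\equiv\;(\varphi\vee\psi)\Rightarrow\neg\psi .$$

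| Name | Condition, for all worlds $w,v$ |
|---|---|
| $\mathsf N$ (normality) | $W_w\neq\emptyset$ |
| $\mathsf T$ (reflexivity) | $w\in W_w$ |
| $\mathsf W$ (weak centring) | $w$ is a minimal point of $W_w$ |
| $\mathsf C$ (centring) | $w$ is the least point of $W_w$ |
| $\mathsf U$ (uniformity) | $W_w=W_v$ |
| $\mathsf A$ (absoluteness) | $(W_w,<_w)=(W_v,<_v)$ |

*Figure 1. Frame conditions.*

Let $\kappa\in\{\mathsf P,\mathsf V,\mathsf S\}$, $\rho\in\{-,\mathsf N,\mathsf T,\mathsf W,\mathsf C\}$ and $\gamma\in\{-,\mathsf U,\mathsf A\}$, where $-$ is the empty condition. The logic $L=L(\kappa,\rho,\gamma)$ consists of the formulas valid on all frames that have orders of kind $\kappa$ and satisfy $\rho$ and $\gamma$. We call these *$L$-frames*, and models on them *$L$-models*. We call $\rho$ *reflexive* if it is $\mathsf T$, $\mathsf W$ or $\mathsf C$.

By the completeness and finite model theorems of [3] and [15, Ch. 6], $L(\mathsf P,-,-)$ is Burgess's logic and the logics with $\kappa\neq\mathsf P$ are those of Lewis. For instance, $L(\mathsf S,\mathsf C,-)$ is $\mathsf{C2}$. These facts serve only to name the logics; our proofs do not use them. For partial orders, our $\mathsf W$ is the frame condition for conditional modus ponens. The flat fragment of Burgess's logic contains the preferential reasoning of [11].

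The *vocabulary* $\operatorname{voc}(\varphi)$ is the set of signed variables $p^+,p^-$ occurring in $\varphi$. Here $\operatorname{voc}(p)=\{p^+\}$, negation and the right argument of $\prec$ reverse signs, and all other argument places preserve them.

**Definition 2.1.** $L$ has *Lyndon interpolation* if, whenever $\varphi\to\psi\in L$, there is $\chi$ with $\varphi\to\chi\in L$, $\chi\to\psi\in L$ and $\operatorname{voc}(\chi)\subseteq\operatorname{voc}(\varphi)\cap\operatorname{voc}(\psi)$.

$L$ has *uniform Lyndon interpolation* if for all $\varphi$ and $\sigma\subseteq\operatorname{voc}(\varphi)$ there is $\chi$ such that

- $\operatorname{voc}(\chi)\subseteq\sigma$ and $\varphi\to\chi\in L$, and
- $\chi\to\psi\in L$ whenever $\varphi\to\psi\in L$ and $\operatorname{voc}(\varphi)\cap\operatorname{voc}(\psi)\subseteq\sigma$.

*Craig interpolation* and *uniform interpolation* are defined in the same way with signs ignored.

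Each signed property implies its unsigned version, and each uniform property implies its non-uniform version. The unsigned properties do not depend on whether $\prec$ or $\Rightarrow$ is primitive. The following lemma takes care of polarity.

**Lemma 2.2.** *Let $\varphi\to\psi$ be valid on a frame, and let $\operatorname{voc}(\varphi)\cap\operatorname{voc}(\psi)\subseteq\sigma$. Let $\nu_1,\nu_2$ be valuations with $\nu_1(p)\subseteq\nu_2(p)$ for $p^+\in\sigma$ and $\nu_2(p)\subseteq\nu_1(p)$ for $p^-\in\sigma$. If $\varphi$ holds at $w$ under $\nu_1$, then $\psi$ holds at $w$ under $\nu_2$.*

*Proof.* Write $\nu\le_\alpha\nu'$ if $\nu(p)\subseteq\nu'(p)$ for $p^+\in\operatorname{voc}(\alpha)$ and $\nu'(p)\subseteq\nu(p)$ for $p^-\in\operatorname{voc}(\alpha)$. By monotonicity and induction, truth of $\alpha$ then passes from $\nu$ to $\nu'$.

Let $\nu(p)$ be the union of $\nu_1(p)$, included if $p^+\in\operatorname{voc}(\varphi)$, and $\nu_2(p)$, included if $p^-\in\operatorname{voc}(\psi)$. The hypotheses give $\nu_1\le_\varphi\nu\le_\psi\nu_2$. So $\varphi$, and hence $\psi$, holds at $w$ under $\nu$. Therefore $\psi$ holds there under $\nu_2$. ∎

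## 3. Local Deduction Systems

Our rules describe the order at a single world. Their arguments are sets, so that their premises are simply true or false.

**Definition 3.1.** Let $X$ be a finite set. An *$X$-order* is an order $O$ with a labelling $\ell\colon O\to X$. A point *lies in* $a\subseteq X$ if its label does.

An *atom* over $X$ is an expression $a\prec b$ with $a,b\subseteq X$. It is *satisfied* by $O$ if $\ell^{-1}[a]\prec\ell^{-1}[b]$.

A *sequent* $\Gamma\vdash\Delta$ over $X$ is a pair of finite lists of atoms. The order $O$ *refutes* it if $O$ satisfies all atoms of $\Gamma$ and none of $\Delta$. The sequent is *$\kappa$-valid* if no $X$-order of kind $\kappa$ refutes it. A *subsequent* arises by deleting and reordering entries within $\Gamma$ and within $\Delta$.

**Definition 3.2.** A *rule* over $X$ has inclusions between subsets of $X$ as premises and a sequent over $X$ as conclusion. It is *applicable* if its premises are true. A set of rules is *absorbing* for $\kappa$ if, over every finite set, a sequent is $\kappa$-valid iff it has a subsequent that is the conclusion of an applicable rule.

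This is absorption in its semantic form (compare [18]). The result of a cut between two conclusions is valid, so it follows from a single rule by weakening.

**Example 3.3.** For $\Gamma=a_1\prec b_1,\dots,a_m\prec b_m$ with $m\ge0$, we always write $a=\bigcup_i a_i$ and $b=\bigcup_i b_i$. For a list $\Gamma_s$ we write $a^s$ and $b^s$. Consider the schema
$$(\mathsf P)\quad\frac{d\subseteq b\qquad a\subseteq b\cup c}{\Gamma\vdash c\prec d}.$$
Suppose that $\Gamma_1\vdash e\prec f$ and $\Gamma_2,e\prec f\vdash c\prec d$ are conclusions of applicable instances. The premises are
$$f\subseteq b^1,\qquad a^1\subseteq b^1\cup e,\qquad d\subseteq b^2\cup f,\qquad a^2\cup e\subseteq b^2\cup f\cup c.$$
Eliminating $e$ and $f$ gives $d\subseteq b^1\cup b^2$ and $a^1\cup a^2\subseteq b^1\cup b^2\cup c$. So the cut on $e\prec f$ is absorbed by the instance with conclusion $\Gamma_1,\Gamma_2\vdash c\prec d$.

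For interpolation we need to recover such a cut formula from the combined rule. Let $Z\subseteq X_1\times X_2$. Subsets of $X_s$, and hence sequents over $X_s$, *lift* to $Z$ by taking inverse images under the projection. We write $Z[g]$ and $Z^{-1}[g]$ for relational images.

A *cut literal* over $X$ consists of a sign and a pair $(g,h)$ of subsets of $X$. The positive literal states $g\prec h$, and the negative literal states $\neg(h\prec g)$. Cut literals with pairs $(g^1,h^1)$ over $X_1$ and $(g^2,h^2)$ over $X_2$ *clash along $Z$* if they have opposite signs and
$$Z[g^1]\subseteq h^2,\qquad Z^{-1}[g^2]\subseteq h^1 .$$
After lifting, $g^1\prec h^1$ then implies $h^2\prec g^2$, and $g^2\prec h^2$ implies $h^1\prec g^1$. Clashing literals are thus the two halves of a cut.

**Definition 3.4.** A set of rules *splits* for $\kappa$ if each sequent $\Sigma$ with $k$ entries can be assigned a set $K(\Sigma)$ of at most $2k+2$ cut literals such that the following holds.

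Let the conclusion of an applicable rule over $Z\subseteq X_1\times X_2$ be an interleaving of the liftings of sequents $\Sigma_1$ over $X_1$ and $\Sigma_2$ over $X_2$. Let $O_s$ be an $X_s$-order of kind $\kappa$ that refutes $\Sigma_s$, for $s=1,2$. Then there are literals $\lambda_s\in K(\Sigma_s)$ that clash along $Z$, with $O_s$ satisfying $\lambda_s$.

The point to note is that $K(\Sigma_1)$ depends neither on $\Sigma_2$ nor on $Z$. This is what will make our interpolants uniform.

Frame conditions need no rules of their own, because they can be restored by adding points to an order. For $x\in X$, define the sequent $\rho(x)$ by
$$\mathsf T(x):\ \ \vdash\emptyset\prec\{x\},\qquad \mathsf W(x):\ \ \vdash X\prec\{x\},\qquad \mathsf C(x):\ \ \{x\}\prec X\setminus\{x\}\vdash\emptyset\prec\{x\}.$$
For non-reflexive $\rho$, let $\rho(x)$ be empty. In a frame satisfying $\rho$, the order $W_w$ refutes $\rho(x)$ under any labelling that gives $w$ the label $x$.

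**Lemma 3.5.** *Let $O$ be an $X$-order of kind $\kappa$. In each of the following cases, adding a new point $y$ with label $x$ gives an order of kind $\kappa$ that satisfies the same atoms.*

1. *Some point of $O$ has label $x$, and $y$ is placed above all points.*
2. *$\rho$ is reflexive, $O$ refutes $\rho(x)$, and $y$ is* added as a centre. *This means that $y$ is placed*
   - *above all points if $\rho=\mathsf T$;*
   - *incomparable to all points if $(\kappa,\rho)=(\mathsf P,\mathsf W)$;*
   - *in the lowest rank if $(\kappa,\rho)=(\mathsf V,\mathsf W)$;*
   - *below all points otherwise.*

*Proof.* The kind is clearly preserved. Call a point of $b$ with no smaller point in $a$ a *witness* against $a\prec b$.

(1) Witnesses remain witnesses. If $a\prec b$ holds in $O$ and $x\in b$, then an old point with label $x$ has a smaller point in $a$, and that point is also below $y$.

(2) The case $\rho=\mathsf T$ is (1). In the other cases, some minimal point $z$ of $O$ has label $x$. If $a\prec b$ holds in $O$, then $x\notin b$, so the atom still holds. Now let $z'$ be a witness against $a\prec b$.

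- If $y$ is incomparable to all points, then $z'$ remains a witness.
- If $y$ joins the lowest rank and $y<z'$, then $z<z'$. So $x\notin a$, and $z'$ remains a witness.
- If $y$ is placed below all points, then every minimal point of $O$ has label $x$. If $z'$ is minimal, then $x\in b$ and $y$ is a witness. Otherwise $z'$ is above a minimal point, so $x\notin a$ and $z'$ remains a witness. ∎

The position of $y$ does not depend on the labelling. We may therefore apply the lemma to two labellings at once.

## 4. Generic Interpolation

Throughout this section, fix $L=L(\kappa,\rho,\gamma)$ and a set of rules that is absorbing and splits for $\kappa$. Also fix a formula $\varphi$ of size $n$ and a set $\sigma\subseteq\operatorname{voc}(\varphi)$.

### 4.1. Construction of Interpolants

The *type* $\operatorname{tp}(u)$ of a world $u$ in an $L$-model is the set of subformulas of $\varphi$ true at $u$. There are at most $2^n$ types. A set $X$ of types *fits* an $L$-model if it contains the types of all accessible worlds and, in case $\gamma=\mathsf U$, no others. Given $X$, we write $[\alpha]=\{t\in X\mid\alpha\in t\}$.

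**Definition 4.1.** Let $X$ be a set of types and $t$ a type, with $t\in X$ if $\rho$ is reflexive. The *diagram* $D(t,X)$ is the sequent over $X$ with the following entries:

- $[\alpha]\prec[\beta]$ for each subformula $\alpha\prec\beta$ of $\varphi$, on the left if $\alpha\prec\beta\in t$ and on the right otherwise;
- the entries of $\rho(t)$;
- if $\gamma=\mathsf U$, the entry $\emptyset\prec\{t'\}$ on the right, for each $t'\in X$.

If $X$ fits an $L$-model, then each order $W_u$, labelled by types, refutes $D(\operatorname{tp}(u),X)$.

We say that $K\subseteq K(\Sigma)$ *covers* a sequent $\Sigma$ over $X$ if every $X$-order of kind $\kappa$ that refutes $\Sigma$ satisfies some member of $K$.

**Definition 4.2.** For fixed $X$, we define formulas $\theta^j_t$ by recursion on $j$. The formula $\theta^0_t$ is the conjunction of all $p$ with $p^+\in\sigma$ and $p\in t$, and all $\neg p$ with $p^-\in\sigma$ and $p\notin t$.

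For $g,h\subseteq X$, put
$$E^j_g=\bigvee_{t\in g}\theta^j_t,\qquad F^j_h=\neg\bigvee_{t\in X\setminus h}\theta^j_t .$$
The *translation* $\lambda^j$ of a cut literal $\lambda$ with pair $(g,h)$ is $E^j_g\prec F^j_h$ if $\lambda$ is positive, and $\neg(F^j_h\prec E^j_g)$ if $\lambda$ is negative. Finally,
$$\theta^{j+1}_t=\theta^j_t\wedge\bigwedge_{\Sigma}\ \bigwedge_{K\text{ covers }\Sigma}\ \bigvee_{\lambda\in K}\lambda^j ,$$
where $\Sigma$ ranges over the subsequents of $D(t,X)$.

By induction, $\operatorname{voc}(\theta^j_t)\subseteq\sigma$ and $\theta^j_t$ has depth at most $j$. A diagram with $k$ entries has at most $2^kk!$ subsequents, and each of these has at most $2^{2k+2}$ covers. So forming $\theta^{j+1}_t$ from the formulas of level $j$ adds
$$2^{O(k\log k+n)}\tag{1}$$
subformulas.

**Lemma 4.3.** *If $X$ fits an $L$-model, then $u\models\theta^j_{\operatorname{tp}(u)}$ for all its worlds $u$ and all $j$.*

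*Proof.* We use induction on $j$; the case $j=0$ is clear. By the induction hypothesis, an accessible world with type in $g$ satisfies $E^j_g$. Likewise, an accessible world that satisfies $F^j_h$ has its type in $h$. By monotonicity, if $W_u$ labelled by types satisfies a cut literal $\lambda$, then $u\models\lambda^j$. This order refutes every subsequent of $D(\operatorname{tp}(u),X)$, so it satisfies a member of every cover. ∎

For the converse direction, say that a $W_v$-order *mirrors* a world $v$ if it satisfies the same atoms as $(W_v,<_v)$ with the identity labelling. Its labelling is then surjective, because each atom $\emptyset\prec\{v'\}$ fails. If $v$ belongs to an $L$-model, the order also refutes $\rho(v)$.

The next proposition is the only place where absorption and splitting are used.

**Proposition 4.4.** *Let $v\models\theta^{j+1}_t$ in an $L$-model, and put*
$$Z=\{(t',v')\in X\times W_v\mid v'\models\theta^j_{t'}\}.$$
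*Then there is a $Z$-order of kind $\kappa$ that refutes $D(t,X)$ under its first labelling and mirrors $v$ under its second labelling.*

We call such an order an *amalgam* for $(t,v)$ at level $j$.

*Proof.* Let $D_v$ be the sequent over $W_v$ that lists the atoms true in $(W_v,<_v)$ on the left and the false ones on the right. If there is no amalgam, then the concatenation of the liftings of $D(t,X)$ and $D_v$ is $\kappa$-valid. By absorption, it has a subsequent that is the conclusion of an applicable rule. This conclusion interleaves the liftings of subsequents $\Sigma_1$ of $D(t,X)$ and $\Sigma_2$ of $D_v$.

Let $K=\{\lambda\in K(\Sigma_1)\mid v\not\models\lambda^j\}$. We show that $K$ covers $\Sigma_1$. This is a contradiction, since $\bigvee_{\lambda\in K}\lambda^j$ is then a conjunct of $\theta^{j+1}_t$ that fails at $v$.

Let $O$ of kind $\kappa$ refute $\Sigma_1$. The order $W_v$ refutes $\Sigma_2$. By splitting, $O$ satisfies some $\lambda_1\in K(\Sigma_1)$ that clashes with a literal $\lambda_2$ true in $W_v$. Let their pairs be $(g^1,h^1)$ and $(g^2,h^2)$.

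Within $W_v$, the extension of $E^j_{g^1}$ is $Z[g^1]$, which is contained in $h^2$. The extension of $F^j_{h^1}$ contains $g^2$, because $Z^{-1}[g^2]\subseteq h^1$. We distinguish two cases.

*Case $\lambda_1$ positive.* Then $h^2\prec g^2$ fails in $W_v$. By monotonicity, $E^j_{g^1}\prec F^j_{h^1}$ fails at $v$.

*Case $\lambda_1$ negative.* Then $g^2\prec h^2$ holds in $W_v$. By monotonicity, $F^j_{h^1}\prec E^j_{g^1}$ holds at $v$.

In both cases $v\not\models\lambda_1^j$, so $\lambda_1\in K$. ∎

### 4.2. Interpolation Theorems

The three proofs below follow one pattern. Starting from an $L$-model $M$, we build an $L$-frame in which each world $w$ has a *label* $(t,v)$, where $t$ is a type, $v$ is a world of $M$, and $v\models\theta^0_t$. We put
$$w\in\nu_1(p)\iff p\in t,\qquad w\in\nu_2(p)\iff v\models p .$$
By the definition of $\theta^0_t$, these valuations satisfy the hypothesis of Lemma 2.2. We then check, for suitable formulas $\alpha$ and $\beta$, that
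$$w\models_{\nu_1}\alpha\iff\alpha\in t,\qquad\qquad w\models_{\nu_2}\beta\iff v\models\beta. \tag{2}$$
Both equivalences are proved by induction on formulas. The Boolean cases are immediate, so we discuss only $\prec$.

**Theorem 4.5.** *If $\gamma=-$, then $L$ has uniform Lyndon interpolation, with interpolants of size $2^{O(n\log n)}$.*

*Proof.* Let $X$ be the set of all types and $d$ the depth of $\varphi$. Put $\chi=\bigvee\{\theta^d_t\mid\varphi\in t\in X\}$. Then $\varphi\to\chi\in L$ by Lemma 4.3. Diagrams have at most $n+2$ entries, so (1) gives the size bound.

Now let $\varphi\to\psi\in L$ with $\operatorname{voc}(\varphi)\cap\operatorname{voc}(\psi)\subseteq\sigma$. Let $v_0\models\theta^d_{t_0}$ in an $L$-model $M$, where $\varphi\in t_0$. We must show that $v_0\models\psi$.

Choose an amalgam for $(t,v)$ at level $j$ whenever $j<d$ and $v\models\theta^{j+1}_t$. Let $m\geq1$ bound the sizes of these finitely many orders. The new frame has the following worlds.

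- Each world $v$ of $M$, with its old order. It has label $(\operatorname{tp}(v),v)$ and level $0$.
- Each tuple $w=(t,v,j,i)$ with $0\le j\le d$, $1\le i\le m$ and $v\models\theta^j_t$. It has label $(t,v)$ and level $j$.

A tuple $w$ of level $0$ receives the order of $v$, with $v$ replaced by $w$ if it occurs. A tuple $w$ of level $j+1$ receives the amalgam for $(t,v)$ at level $j$, whose points we identify with distinct tuples of level $j$ carrying the same labels. If $\rho$ is reflexive, we also add $w$ itself as a centre. By Lemma 3.5, the order still refutes $D(t,X)$ and mirrors $v$.

This is an $L$-frame. Reflexive conditions hold by construction, and $\mathsf N$ holds because an order mirroring $v$ maps onto $W_v$.

The order at each world mirrors the second component of its label. So the right half of (2) holds for all $\beta$. The left half holds for all subformulas $\alpha$ of $\varphi$ whose depth is at most the level of $w$. Indeed, a world of level $j+1$ accesses only worlds of level at least $j$, and its order refutes $D(t,X)$.

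Hence $\varphi$ holds under $\nu_1$ at $(t_0,v_0,d,1)$. By Lemma 2.2, $\psi$ holds there under $\nu_2$, and so $v_0\models\psi$. ∎

**Theorem 4.6.** *If $\gamma=\mathsf A$, then $L$ has uniform Lyndon interpolation, with interpolants of size $2^{O(n\log n)}$.*

*Proof.* For a type $t$, let $X_t$ be the set of types that contain the same formulas $\alpha\prec\beta$ as $t$. It fits every $L$-model in which $t$ occurs. Let $\chi$ be the disjunction, over all types $t$ containing $\varphi$, of the formula $\theta^1_t$ formed with respect to $X_t$. Lemma 4.3 gives $\varphi\to\chi\in L$, and (1) gives the size bound.

Let $\psi$ be as in the previous proof, and let $v_0\models\theta^1_t$ in an $L$-model $M$, where $\varphi\in t$. Take an amalgam $O$ for $(t,v_0)$ at level $0$ and a new point $y$ with label $(t,v_0)$. By Lemma 2.2, it suffices to build an $L$-frame containing $y$ in which (2) holds for all subformulas $\alpha$ of $\varphi$ and all $\beta$.

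*Case $\rho\in\{-,\mathsf N,\mathsf T\}$.* The worlds are the points of $O$ together with $y$. All worlds receive the order $O$, to which $y$ is added as a centre if $\rho=\mathsf T$. This gives an $L$-frame. The left half of (2) holds because the order refutes $D(t,X_t)$ and all types in $X_t$ agree on $\prec$-formulas. The right half holds because the order mirrors $v_0$ and all worlds of $M$ have the same order.

*Case $\rho\in\{\mathsf W,\mathsf C\}$.* In an $L$-model, every world is now minimal in the common order. So the order relation is empty, and $\alpha\prec\beta$ says that $\beta$ holds nowhere.

If $\rho=\mathsf C$ or $\kappa=\mathsf S$, then $L$-models have just one world, and we take $y$ as the only world.

Otherwise, we take $O\cup\{y\}$, with all worlds accessible and the empty order relation. If $\alpha\prec\beta\in t$, then no type in $X_t$ contains $\beta$. If a subformula $\alpha\prec\beta$ of $\varphi$ is not in $t$, then some point of $O$ lies in $[\beta]$. This gives the left half of (2). The right half holds because the second labelling maps onto $M$. ∎

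Uniformity forces all worlds to order the same set, so we cannot separate them into levels. We look instead for a level at which the construction stabilises. This level depends on $\psi$.

**Theorem 4.7.** *If $\gamma=\mathsf U$, then $L$ has Lyndon interpolation, with interpolants of at most doubly exponential size.*

*Proof.* Let $\varphi\to\psi\in L$, let $\psi$ have size $n'$, and take $\sigma=\operatorname{voc}(\varphi)\cap\operatorname{voc}(\psi)$. Put $e=2^{n+n'}$. Consider all pairs $(t,X)$ such that $\varphi\in t$ and $X$ fits some $L$-model in which $t$ occurs. Let $\chi$ be the disjunction of the corresponding formulas $\theta^{e+1}_t$. Then $\varphi\to\chi\in L$ by Lemma 4.3. Diagrams have at most $n+2+2^n$ entries, so (1) gives the size bound.

Suppose that $v_0\models\theta^{e+1}_{t_0}$ in an $L$-model $M$, for one such pair $(t_0,X)$. Let $Y_0$ be the common set of accessible worlds of $M$, and put
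$$Z_j=\{(t,v)\in X\times Y_0\mid v\models\theta^j_t\}.$$
Then $Z_0\supseteq Z_1\supseteq\cdots$. Call $(t,v)$ and $(t,v')$ *alike* if $v$ and $v'$ satisfy the same subformulas of $\psi$. This equivalence relation has at most $e$ classes. So there is $j\le e$ such that each $(t,v)\in Z_j$ is alike to some $(t,v^*)\in Z_{j+1}$.

Choose an amalgam at level $j$ for $(t_0,v_0)$ and for each pair in $Z_{j+1}$. All of these are $Z_j$-orders. Let $m$ exceed their sizes, and let $Y=Z_j\times\{1,\dots,m\}$, labelled by projection. If $\rho$ is reflexive, then $(t_0,v_0)\in Z_j$, and we pick $y_0\in Y$ with this label. Otherwise, let $y_0$ be a new point with label $(t_0,v_0)$. The worlds of the new frame are $Y\cup\{y_0\}$.

Let $w$ be a world with label $(t,v)$. Pick $v^*$ as above, taking $v^*=v_0$ if $w=y_0$. We construct the order at $w$ in three steps.

1. Identify the amalgam for $(t,v^*)$ with a subset of $Y\setminus\{w\}$, preserving labels.
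2. If $\rho$ is reflexive, add $w$ as a centre. Within this order, treat its label as $(t,v^*)$.
3. Add the remaining points of $Y$ on top, one at a time.

Lemma 3.5(1) applies in the last step. Each $t'\in X$ already occurs as a first label, by the last group of entries of $D(t,X)$. Each $v'\in Y_0$ already occurs as a second label, by mirroring. So the resulting order on $Y$ refutes $D(t,X)$ and mirrors $v^*$.

Every world now orders the same set $Y$, and $\rho$ holds as before. We therefore have an $L$-frame. The left half of (2) holds for the subformulas of $\varphi$, since the orders refute the diagrams. The right half holds for the subformulas of $\psi$, since $v$ and $v^*$ agree on them. Lemma 2.2, applied at $y_0$, gives $v_0\models\psi$. ∎

## 5. Applications: Interpolation for Conditional Logics

It remains to find rule sets that are absorbing and split. We take all instances of the schemas in Figure 2, with $a$ and $b$ as in Example 3.3 and $k\geq1$. Note that $(\mathsf P)$ is the case $k=1$ of $(\mathsf V)$.

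$$(\mathsf P)\quad\frac{d\subseteq b\qquad a\subseteq b\cup c}{\Gamma\vdash c\prec d}$$

$$(\mathsf V)\quad\frac{d_j\subseteq b\cup c_1\cup\dots\cup c_{j-1}\ \ (1\le j\le k)\qquad a\subseteq b\cup c_1\cup\dots\cup c_k}{\Gamma\vdash c_1\prec d_1,\dots,c_k\prec d_k}$$

$$(\mathsf S)\quad\frac{a\cup d_1\cup\dots\cup d_k\subseteq b\cup(c_1\setminus d_1)\cup\dots\cup(c_k\setminus d_k)}{\Gamma\vdash c_1\prec d_1,\dots,c_k\prec d_k}$$

*Figure 2. Absorbing rules for partial, ranked and linear orders.*

### 5.1. Absorption

Suppose that a ranked order refutes $\Gamma\vdash c_1\prec d_1,\dots,c_k\prec d_k$, where now $k\ge0$. Call a point *relevant* if it lies in $a$, in $b$, or in some $c_j$ or $d_j$. The *front* is the set of points that are minimal among the relevant ones.

**Lemma 5.1.** *In this situation:*

1. *each relevant point outside the front is above every point of the front;*
2. *the front does not meet $b$;*
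3. *if the front meets $c_j$, then it meets $d_j$;*
4. *the front is nonempty if $k\ge1$.*

*Proof.* Item (1) holds because the order is ranked. Item (2) holds because each point of $b$ has a smaller point in $a$. For each $j$, some point of $d_j$ has no smaller point in $c_j$. This gives (4). If the front meets $c_j$, then this point belongs to the front by (1), which gives (3). ∎

**Proposition 5.2.** *For each kind $\kappa$, the instances of $(\kappa)$ are absorbing for $\kappa$.*

*Proof.* We first show that conclusions of applicable rules are valid.

For $(\mathsf P)$, suppose that $\Gamma$ holds, and let $x$ lie in $d$, hence in $b$. Take $y\le x$ minimal in $b$, and then $z<y$ in $a$. The point $z$ is not in $b$, so it is in $c$, and $z<x$.

For $(\mathsf V)$, consider the front of a refuting order. It misses $b$. By induction on $j$, the premises and Lemma 5.1(3) show that it misses $d_j$ and $c_j$. By the last premise it also misses $a$. So it is empty, contrary to Lemma 5.1(4).

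For $(\mathsf S)$, the front is a single point. It lies outside $b$ and outside each $c_j\setminus d_j$. Being relevant, it then lies in $a$ or in some $d_j$. This contradicts the premise.

Conversely, let $\Gamma\vdash\Delta$ be a sequent over $X$ none of whose subsequents is the conclusion of an applicable rule. We construct a refuting order.

*Case $\kappa\in\{\mathsf V,\mathsf S\}$.* We choose *layers* $\Lambda\subseteq X$ in succession. At each stage, let $I$ index the entries $a_i\prec b_i$ of $\Gamma$ for which no layer so far meets $a_i$. Let $J$ index the entries $c_j\prec d_j$ of $\Delta$ for which no layer so far meets $d_j$. Write $a_I$ and $b_I$ for the unions over $I$. As long as $J\ne\emptyset$, we find $\Lambda$ such that

- (i) $\Lambda$ misses $b_I$;
- (ii) for $j\in J$, if $\Lambda$ meets $c_j$ then it meets $d_j$;
- (iii) $\Lambda$ meets $a_I$, or some $d_j$ with $j\in J$.

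For $\kappa=\mathsf S$, the rule formed from $I$ and $J$ is not applicable. Take $\Lambda=\{x\}$, where $x$ violates its premise.

For $\kappa=\mathsf V$, take a maximal sequence $j_1,\dots,j_r$ of distinct elements of $J$ such that $d_{j_l}\subseteq b_I\cup c_{j_1}\cup\dots\cup c_{j_{l-1}}$ for all $l$. Put
$$\Lambda=X\setminus(b_I\cup c_{j_1}\cup\dots\cup c_{j_r}).$$
Then (i) holds. By maximality, $\Lambda$ meets $d_j$ for each $j\in J$ outside the sequence. This gives (ii), and it gives (iii) unless the sequence exhausts $J$. In that case, the corresponding rule can fail to be applicable only through its last premise, so $\Lambda$ meets $a_I$.

By (iii), the process ends with $J=\emptyset$. Order the disjoint union of the layers by stage. The result has kind $\kappa$. By (i), any layer meeting $b_i$ is preceded by one meeting $a_i$, so $\Gamma$ holds. By (ii), no layer before the first one meeting $d_j$ meets $c_j$, so every atom of $\Delta$ fails.

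*Case $\kappa=\mathsf P$.* For each entry $c\prec d$ of $\Delta$, the previous case gives a ranked order refuting $\Gamma\vdash c\prec d$. An atom holds in a disjoint union of mutually incomparable orders iff it holds in each of them. So the disjoint union of these orders refutes $\Gamma\vdash\Delta$. ∎

### 5.2. Splitting

**Proposition 5.3.** *For each kind $\kappa$, the instances of $(\kappa)$ split for $\kappa$.*

*Proof.* Let $Z$, $\Sigma_s$ and $O_s$ be as in Definition 3.4. Let $\Gamma_s$ be the left part of $\Sigma_s$, with unions $a^s,b^s\subseteq X_s$. Let $J_s\subseteq\{1,\dots,k\}$ index the entries on the right of the conclusion that come from $\Sigma_s$. For $j\in J_s$, we regard $c_j$ and $d_j$ as subsets of $X_s$.

*Case $\kappa=\mathsf P$.* By symmetry, assume that the entry $c\prec d$ comes from $\Sigma_1$. Put
$$h^1=b^1\cup c,\qquad g^1=(d\setminus b^1)\cup(a^1\setminus h^1),\qquad h^2=b^2,\qquad g^2=a^2\setminus b^2.$$
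Let $K(\Sigma_1)$ consist of the negative literal with pair $(g^1,h^1)$. Let $K(\Sigma_2)$ consist of the positive literal with pair $(g^2,h^2)$. Each set depends only on its own sequent. Sequents with more than one entry on the right do not arise here, and we assign them the empty set.

The premises of the rule give $Z[g^1]\subseteq h^2$ and $Z^{-1}[g^2]\subseteq h^1$, so the literals clash. Moreover,
$$\Gamma_2\vdash g^2\prec h^2\qquad\text{and}\qquad\Gamma_1,\,h^1\prec g^1\vdash c\prec d$$
are conclusions of applicable instances of $(\mathsf P)$. Hence $O_2$ satisfies $g^2\prec h^2$, and $O_1$ does not satisfy $h^1\prec g^1$. This undoes the absorption in Example 3.3.

*Case $\kappa=\mathsf S$.* Put
$$h^s=b^s\cup\bigcup_{j\in J_s}(c_j\setminus d_j),\qquad g^s=\Bigl(a^s\cup\bigcup_{j\in J_s}d_j\Bigr)\setminus h^s .$$
Let $K(\Sigma_s)$ consist of the two literals with pair $(g^s,h^s)$. The premise gives $Z[g^1]\subseteq h^2$ and $Z^{-1}[g^2]\subseteq h^1$.

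The front of $O_s$ has at most one point. By Lemma 5.1, this point lies in $g^s$. All points of $h^s$ are relevant and outside the front, so $O_s$ satisfies $g^s\prec h^s$. If $J_s\neq\emptyset$, then the front is nonempty, and its point is a witness against $h^s\prec g^s$.

Since $k\ge1$, some $J_s$ is nonempty. Take the negative literal on that side and the positive literal on the other.

*Case $\kappa=\mathsf V$.* For $1\le r\le k+1$, put
$$h^s_r=b^s\cup\bigcup\{c_j\mid j\in J_s,\ j<r\}.$$
Put $g^s_r=d_r\setminus h^s_r$ for $r\in J_s$, and $g^s_{k+1}=a^s\setminus h^s_{k+1}$. Let $K(\Sigma_s)$ consist of the literals
$$g^s_r\prec h^s_r\qquad\text{and}\qquad\neg(h^s_{k+1}\prec g^s_r)\qquad(r\in J_s\cup\{k+1\}).$$
These $2|J_s|+2$ literals depend only on $\Sigma_s$. Whenever the sets involved are defined, the premises give
$$Z[g^1_r]\subseteq h^2_r,\qquad Z^{-1}[g^2_r]\subseteq h^1_r. \tag{3}$$

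Let $r_s$ be the least $j\in J_s$ such that the front of $O_s$ meets $d_j$, and let $r_s=k+1$ if there is none. By Lemma 5.1(2) and (3), the front misses $h^s_{r_s}$. If the front is nonempty, then it meets $g^s_{r_s}$. For $r_s\le k$ this is immediate. For $r_s=k+1$, the front misses $b^s$ and all $c_j$ and $d_j$ with $j\in J_s$, so it lies in $a^s$.

By symmetry, we may assume that $r_1\le r_2$ and that the front of $O_1$ is nonempty. Indeed, the second condition is automatic if $r_1\le k$. If $r_1=r_2=k+1$, we let side 1 be a side with $J_s\ne\emptyset$.

A point of the front of $O_1$ that lies in $g^1_{r_1}$ has no smaller relevant point. So $O_1$ satisfies $\neg(h^1_{k+1}\prec g^1_{r_1})$. Every point of $O_2$ in $h^2_{r_2}$ is relevant and outside the front. So $O_2$ satisfies $g^2_{r_2}\prec h^2_{r_2}$, by Lemma 5.1(1). Finally, (3) gives
$$Z[g^1_{r_1}]\subseteq h^2_{r_1}\subseteq h^2_{r_2},\qquad Z^{-1}[g^2_{r_2}]\subseteq h^1_{r_2}\subseteq h^1_{k+1},$$
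so the two literals clash. ∎

Combining Propositions 5.2 and 5.3 with Theorems 4.5–4.7 gives our main result.

**Theorem 5.4.** *Every logic $L(\kappa,\rho,\gamma)$ has Lyndon interpolation, and hence Craig interpolation. If $\gamma\ne\mathsf U$, it has uniform Lyndon interpolation, and hence uniform interpolation, with interpolants of size $2^{O(n\log n)}$ for formulas of size $n$.*

## 6. Limits of Interpolation

We show that neither the restriction on $\gamma$ nor the choice of primitive connective in Theorem 5.4 can be dropped. The reason for the first is that, under uniformity, forgetting a variable can express an invariant along paths of unbounded length.

**Theorem 6.1.** *No logic $L(\kappa,\rho,\mathsf U)$ has uniform interpolation.*

*Proof.* Put
$$\bigcirc\alpha=(r\to(\neg r\Rightarrow\alpha))\wedge(\neg r\to(r\Rightarrow\alpha)),\qquad \varphi=\bigcirc q\wedge\Box(q\to p\wedge\bigcirc q).$$
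In a uniform model, if $\alpha\to\beta$ holds at all accessible worlds, then $\bigcirc\alpha\to\bigcirc\beta$ holds everywhere. So if $\varphi$ holds at some world, induction on $m$ shows that $q\to\bigcirc^mp$ holds at all accessible worlds. Thus $\varphi\to\bigcirc^mp$ belongs to the logic for every $m\ge1$.

Suppose that $\chi$ is a uniform interpolant of $\varphi$ in the variables $p,r$. Let $m$ exceed its depth. Take the worlds $0,\dots,m,e_0,e_1$, with the successor function
$$i\mapsto i+1\ \ (i<m),\qquad m\mapsto m-1,\qquad e_0\mapsto e_1,\qquad e_1\mapsto e_0.$$
Make $r$ true at the even numbers and at $e_0$. Make $p$ true everywhere except at $m$, and $q$ true exactly at $e_0$ and $e_1$.

Fix a linear order $\lhd$ of all worlds. The order at $w$ lists $w$ first, its successor second, and the remaining worlds according to $\lhd$. This model is linear, centred and uniform, so it is a model for each of the logics in question. In it, $\bigcirc\alpha$ holds at a world iff $\alpha$ holds at its successor. Hence $e_0\models\varphi$ and $0\not\models\bigcirc^mp$.

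We claim that if $i+j<m$, then $i$ and $e_{i\bmod2}$ agree on all formulas in $p,r$ of depth at most $j$. We use induction on formulas, and only the case $\alpha\prec\beta$ needs an argument. In a linear order, $\alpha\prec\beta$ holds iff the first world satisfying $\alpha\vee\beta$, if there is one, falsifies $\beta$.

By the induction hypothesis, the first worlds of the two orders agree on $\alpha$ and $\beta$, and so do the second worlds. If one of these satisfies $\alpha\vee\beta$, we are done. Otherwise, both orders select the $\lhd$-first world satisfying $\alpha\vee\beta$, if there is one. This proves the claim.

Now $e_0\models\chi$, so $0\models\chi$. Therefore $\chi\to\bigcirc^mp$ is not in the logic, a contradiction. ∎

Next, take $\Rightarrow$ as primitive. Its consequent preserves signs. Its antecedent is neither monotone nor antitone in general, so we count every variable occurring there with both signs.

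**Theorem 6.2.** *In the language with $\Rightarrow$ as primitive, $L(\kappa,\rho,\gamma)$ has Lyndon interpolation iff $\gamma=\mathsf A$ and $\rho\in\{\mathsf W,\mathsf C\}$.*

The logics satisfying this condition are just $\mathsf{S5}$ and classical logic.

*Proof.* If the condition holds, all order relations are empty. Then $\alpha\Rightarrow\beta$ is equivalent to $\bot\prec(\alpha\wedge\neg\beta)$, and $\alpha\prec\beta$ is equivalent to $\top\Rightarrow\neg\beta$. Neither translation adds signed variables, so Theorem 5.4 applies.

Otherwise, consider
$$\varphi=(q\vee r)\Rightarrow(p\wedge\neg r),\qquad\psi=(p\vee r)\Rightarrow\neg r .$$
If $\varphi$ holds, then each accessible $r$-world is strictly above a minimal $(q\vee r)$-world, which satisfies $p$. So $\varphi\to\psi$ is valid. Since $p$ occurs only positively in $\varphi$, a Lyndon interpolant would be a formula in $p,r$ with no occurrence of $p$ inside an antecedent.

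Take worlds $x,y,z$, with $p$ and $q$ true exactly at $y$, and $r$ true exactly at $z$. We define two models. The order at $x$ is $x<y<z$ in $M_1$ and $x<z<y$ in $M_2$.

- If $\gamma\neq\mathsf A$, both models have the order $y<x<z$ at $y$ and $z<x<y$ at $z$.
- If $\gamma=\mathsf A$, each model uses its order at $x$ for all three worlds.

In either case, both are models for the logic. Moreover, $\varphi$ holds at $x$ in $M_1$, and $\psi$ fails at $x$ in $M_2$.

Call $\{x,y\}$ and $\{z\}$ *blocks*. At each world, a nonempty union of blocks has the same least element in $M_1$ as in $M_2$. Its least elements at $x$ and at $y$ lie in the same block. By induction, each formula in $r$ alone defines the same union of blocks in both models. A second induction shows that each formula in $p,r$ without $p$ in an antecedent has the same extension in both models. So no such formula is an interpolant. ∎

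Figure 3 collects the results. They hold for each of the three kinds of orders.

| Frame conditions | Craig | Lyndon for $\prec$ | Uniform | Uniform Lyndon for $\prec$ | Lyndon for $\Rightarrow$ |
|---|---|---|---|---|---|
| neither $\mathsf U$ nor $\mathsf A$ | yes | yes | yes | yes | no |
| $\mathsf U$ without $\mathsf A$ | yes | yes | no | no | no |
| $\mathsf A$, with $\rho\in\{-,\mathsf N,\mathsf T\}$ | yes | yes | yes | yes | no |
| $\mathsf A$, with $\rho\in\{\mathsf W,\mathsf C\}$ | yes | yes | yes | yes | yes |

*Figure 3. Interpolation in the logics of Burgess, Lewis and Stalnaker.*

## 7. Conclusions

Absorption reduces a local inconsistency to a single rule, and splitting turns that rule into cuts on shared literals. Checking these two conditions for three rule schemas has given a complete classification of Craig, Lyndon and uniform interpolation for the logics of Burgess, Lewis and Stalnaker, with explicit interpolants.

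We have not proved matching lower bounds on the size of these interpolants. For the logics with uniformity, it also remains to decide whether a given formula has a uniform interpolant. Finally, the method may extend to multi-agent plausibility models, where absoluteness holds only within each agent's equivalence classes.
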